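\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\setlist[enumerate]{label=\textup{(\roman*)},nosep}

\title{\bf MAX for $k$-independence in multigraphs:\\ a counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a positive integer $k$, the algorithm MAX deletes one vertex of largest degree after another from a loopless multigraph, and stops once every degree is below $k$. The surviving vertices form a \emph{$k$-independent set}. Franceti\'c, Herke and Horsley found a procedure that computes, from a degree sequence $D$, the least number of vertices that can survive when the input has degree sequence $D$. We give a short proof of their theorem. Their partial order on degree sequences, with its exchange argument and case analysis, is replaced by two numerical inequalities that are proved in one induction.
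\end{abstract}

\section{Introduction}

Multigraphs in this paper are finite and nonempty and have no loops. The \emph{degree sequence} of a multigraph is the multiset of its vertex degrees, and the \emph{order} of a degree sequence is its number of elements. We write $\sum D$ for the sum of a multiset $D$ and $\max(D)$ for its largest element. The only outside result used in our proofs is Hakimi's criterion \cite{Ha}: a finite nonempty multiset $D$ of nonnegative integers is a degree sequence exactly when $\sum D$ is even and at least $2\max(D)$.

Fix a positive integer $k$ throughout. A set of vertices is \emph{$k$-independent} if all degrees in the submultigraph it induces are below $k$. The algorithm MAX finds such a set as follows: while some vertex has degree at least $k$, delete a vertex of maximum degree together with its edges; then return the vertices that are left. Ties may be broken in any way, and each way of breaking them is an \emph{application} of MAX.

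For $k=1$ the algorithm goes back to Griggs \cite{Gr}. Caro and Tuza \cite{CaTu} used it to obtain a closed form lower bound, in terms of the degrees, on the size of a largest $k$-independent set. Other bounds come from running a procedure on the degree sequence. For simple graphs these include the residue, studied by Favaron, Mah\'eo and Sacl\'e \cite{FaMaSa}, Griggs and Kleitman \cite{GrKl} and Triesch \cite{Tr}, and the $k$-residue of Jelen \cite{Je}. For multigraphs, Franceti\'c, Herke and Horsley \cite{FHH} determined the worst case of MAX exactly. Their answer is a number $b_k(D)$, obtained by iterating an operation $\Omega$ that we recall in Section~\ref{s:prelim}. Our purpose is to give a simpler proof of their result.

\begin{theorem}[{\cite[Theorem 1.1]{FHH}}]\label{t:main}
For every positive integer $k$ and every degree sequence $D$, the minimum cardinality of the $k$-independent set returned by MAX, taken over all multigraphs with degree sequence $D$ and all applications of MAX to them, is equal to $b_k(D)$.
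\end{theorem}

The difficult half is that MAX never returns fewer than $b_k(D)$ vertices. The only earlier proof we know of is in \cite[Sections 3 and 4]{FHH}. It introduces a partial order generated by two kinds of local move, and uses an exchange argument to show that $\Omega(D)$ is extremal in this order. It then shows that $\Omega$ preserves the order by tracing each move through $\Omega$, in four subcases with ten outcomes in all.

We count edges instead. Run $\Omega$ alongside an arbitrary application of MAX. The main claim is that $\Omega$ never has fewer edges left. It could fall behind only when it is about to remove a larger degree than the degree $t$ that MAX is about to remove. But in that event $\Omega$ has not yet lowered any degree to a value below $t$. So its degrees, even when truncated at $t$, add up to at least the degree sum left to MAX, and the parts above $t$ pay for the larger removal.

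Several ingredients come from earlier work. The operation $\Omega$ and the construction in Lemma~\ref{l:sharp} are those of \cite{FHH}. The observation about the two largest elements in Lemma~\ref{l:Omega}(iii) is implicit in the proof of \cite[Lemma 2.8]{FHH}, where it serves to show that $\Omega(D)$ is a degree sequence. Comparing MAX with a canonical procedure is the method of the papers on the residue. In particular, our edge count compares partial sums of deleted degrees, in the spirit of the elimination sequences of \cite{Je,Tr}, and truncated sums are a standard way of expressing the dominance order on partitions. What is new here is the direct comparison in Lemma~\ref{l:compare}.

Section~\ref{s:prelim} defines $b_k(D)$, records the effect of one step of MAX and of $\Omega$, and shows that $b_k(D)$ is attained. Section~\ref{s:proof} completes the proof of Theorem~\ref{t:main}. Section~\ref{s:application} shows that the same argument yields the monotonicity of $b_k$ that is applied to pair coverings in \cite{FHH}.

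\section{Definitions and preliminary results}\label{s:prelim}

\begin{definition}[$\bm{\rho,\nu,s_t}$]
For a finite nonempty multiset $D$ of nonnegative integers and an integer $t \geq k$, let
\[
\rho(D)=\tfrac12\sum D-\max(D), \qquad
\nu(D)=|\{x \in D: x \geq k\}|, \qquad
s_t(D)=\sum_{x \in D}\min(x,t),
\]
where elements are counted with multiplicity.
\end{definition}

If $D$ is the degree sequence of a multigraph, then $\rho(D)$ is the number of edges that remain when a vertex of maximum degree is deleted. In particular it is an integer.

\begin{definition}[\textbf{trivial, reducible}]
A degree sequence $D$ is \emph{trivial} if $\nu(D)=0$. It is \emph{reducible} if $\rho(D) \geq k$ and $\nu(D) \geq 2$.
\end{definition}

So MAX stops precisely when the degree sequence becomes trivial. Our first lemma describes one of its steps.

\begin{lemma}\label{l:MAX}
Let $G$ be a multigraph with nontrivial degree sequence $E$, let $v$ be a vertex of maximum degree in $G$, and let $E'$ be the degree sequence of $G-v$. Then
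\begin{enumerate}
\item $\sum E'=2\rho(E)$ and $\max(E') \leq \max(E)$;
\item $\nu(E') \leq \nu(E)-1$ and $\nu(E') \leq \lfloor \frac1k\sum E' \rfloor$;
\item if $k \leq t \leq \max(E)$, then $s_t(E') \leq s_t(E)-t$;
\item if $E'$ is nontrivial, then $E$ is reducible.
\end{enumerate}
\end{lemma}

\begin{proof}
Deleting $v$ leaves $\rho(E)$ edges and raises no degree. The vertex $v$ contributes $1$ to $\nu(E)$, and contributes $t$ to $s_t(E)$ when $t \leq \max(E)$. Together with $k\nu(E') \leq \sum E'$, this gives (i)--(iii). If $E'$ is nontrivial, then $G-v$ has at least $k$ edges, so $\rho(E) \geq k$, and $\nu(E) \geq 2$ by (ii).
\end{proof}

\begin{definition}[$\bm{\Omega(D)}$]\label{d:Omega}
Let $D$ be a nontrivial degree sequence of order $n$ and let $m=\max(D)$. If $D$ is not reducible, then $\Omega(D)$ consists of $n-1$ zeros. If $D$ is reducible, then $\Omega(D)$ is formed by removing one copy of $m$ from $D$ and then making $m$ successive \emph{decrements}. A decrement subtracts $1$ from
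\begin{itemize}[nosep]
\item a largest element, if some element exceeds $k$;
\item a smallest positive element, otherwise.
\end{itemize}
\end{definition}

All $m$ decrements can be made, because the multiset $A_0$ left by the removal has sum $m+2\rho(D)$. The choice among equal elements does not affect the resulting multiset. This is the operation of \cite[Definition 2.4]{FHH}: the condition used there for returning zeros is that $\sum A_0<m+2k$ or $\max(A_0)<k$, which says that $\rho(D)<k$ or $\nu(D)<2$.

The next lemma is the counterpart of Lemma~\ref{l:MAX} for $\Omega$.

\begin{lemma}\label{l:Omega}
Let $D$ be a reducible degree sequence and let $D'=\Omega(D)$. Then
\begin{enumerate}
\item $\sum D'=2\rho(D)$ and $\max(D') \leq \max(D)$;
\item $\nu(D')=\nu(D)-1$ or $\nu(D')=\lfloor \frac1k\sum D' \rfloor$;
\item if $k \leq t<\max(D')$, then $s_t(D')=s_t(D)-t$ and the two largest elements of $D'$ differ by at most $1$;
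\item $D'$ is a nontrivial degree sequence.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $m=\max(D)$ and $m'=\max(D')$. Part (i) is immediate from the definition.

(ii) If no decrement is applied to an element equal to $k$, then $\nu(D')=\nu(D)-1$. If one is, then at that moment every positive element equals $k$. From then on, each element that is lowered is taken down to $0$ before another is touched. So $D'$ consists of zeros, copies of $k$ and at most one element in between, and $\nu(D')=\lfloor \frac1k\sum D' \rfloor$.

(iii) The largest element is at least $m'>k$ throughout the decrements. Each decrement is therefore applied to a largest element, and leaves it with value at least $m'-1 \geq t$. Hence the decrements do not change $s_t$, while the removal of $m$ lowers it by $t$. The $m$ decrements cannot all fall on the same element, since that element starts at $m$ or less and remains positive. So at least two elements are lowered, and both finish at $m'-1$ or more.

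(iv) We have $\nu(D) \geq 2$ and $\sum D'=2\rho(D) \geq 2k$, so (ii) gives $\nu(D') \geq 1$, that is, $m' \geq k$. If $m'=k$, then $\sum D' \geq 2m'$. If $m'>k$, then $\sum D' \geq 2m'-1$ by (iii) with $t=k$. As $\sum D'$ is even, Hakimi's criterion holds in both cases.
\end{proof}

Thus $\Omega$ takes each nontrivial degree sequence to a degree sequence with one element fewer, and it can be iterated until a trivial one appears. We write $\Omega^i(D)$ for the $i$th iterate, with $\Omega^0(D)=D$.

\begin{definition}[$\bm{b_k(D)}$]
For a degree sequence $D$ of order $n$, let $b_k(D)=n-p$, where $\Omega^p(D)$ is the first trivial term of $D,\Omega(D),\Omega^2(D),\ldots$.
\end{definition}

\begin{example}
Take $k=2$ and $D=\{1,2,3,3,3,4\}$. Then $\Omega(D)=\{0,2,2,2,2\}$ and $\Omega^2(D)=\{0,0,2,2\}$. The latter is neither trivial nor reducible, so $\Omega^3(D)=\{0,0,0\}$ and $b_2(D)=3$.
\end{example}

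Reversing the decrements shows that $b_k(D)$ is attained.

\begin{lemma}\label{l:sharp}
For each degree sequence $D$, some application of MAX to some multigraph with degree sequence $D$ returns exactly $b_k(D)$ vertices.
\end{lemma}

\begin{proof}
We use induction on the order $n$ of $D$. If $D$ is trivial, then MAX returns $n=b_k(D)$ vertices. If $D$ is neither trivial nor reducible, then MAX stops after one deletion by Lemma~\ref{l:MAX}(iv), and returns $n-1=b_k(D)$ vertices. In these cases any multigraph with degree sequence $D$ will do.

Now let $D$ be reducible. By Lemma~\ref{l:Omega}(iv) and induction, there is a multigraph $G'$ with degree sequence $\Omega(D)$ on which MAX can return $b_k(\Omega(D))=b_k(D)$ vertices. Match the vertices of $G'$ with the elements of $\Omega(D)$ according to their degrees. Add a new vertex $u$ and, for each decrement made in forming $\Omega(D)$, add an edge from $u$ to the vertex whose element was lowered. The resulting multigraph has degree sequence $D$, and $u$ has degree $\max(D)$. So MAX may delete $u$ and then continue as on $G'$.
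\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

It remains to show that $\Omega$ keeps going for at least as long as MAX does. Reducibility depends only on $\rho$ and $\nu$, so these are the quantities we compare.

\begin{lemma}\label{l:compare}
Suppose that an application of MAX to a multigraph with degree sequence $D$ deletes $q$ vertices, and let $E_i$ be the degree sequence after $i$ deletions. Then, for $0 \leq i<q$, the iterate $D_i=\Omega^i(D)$ is defined, is a nontrivial degree sequence, and satisfies
\[
\nu(D_i) \geq \nu(E_i) \qquad\text{and}\qquad \rho(D_i) \geq \rho(E_i).
\]
\end{lemma}

\begin{proof}
The sequences $E_0,\ldots,E_{q-1}$ are nontrivial, and the case $i=0$ holds because $D_0=E_0$. Let $0<i<q$ and assume the result for all $j<i$. For each such $j$, the sequence $E_j$ is reducible by Lemma~\ref{l:MAX}(iv), and so $D_j$ is reducible by the inductive hypothesis. Thus Lemma~\ref{l:Omega} applies to each of $D_0,\ldots,D_{i-1}$. In particular, $D_i$ is a nontrivial degree sequence and
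\begin{equation}\label{e:sum}
\sum D_i=2\rho(D_{i-1}) \geq 2\rho(E_{i-1})=\sum E_i.
\end{equation}
By Lemma~\ref{l:Omega}(ii), the inductive hypothesis and \eqref{e:sum}, either $\nu(D_i) \geq \nu(E_{i-1})-1$ or $\nu(D_i) \geq \lfloor \frac1k\sum E_i \rfloor$. In both cases $\nu(D_i) \geq \nu(E_i)$ by Lemma~\ref{l:MAX}(ii).

To compare the values of $\rho$, put $m=\max(D_i)$ and $t=\max(E_i)$, and note that $t \geq k$. If $m \leq t$, then $\rho(D_i) \geq \rho(E_i)$ by \eqref{e:sum}. So suppose that $m>t$. Maxima never increase in either process, and hence $\max(D_j)>t$ and $\max(E_j) \geq t$ for all $j \leq i$. Applying Lemmas~\ref{l:Omega}(iii) and~\ref{l:MAX}(iii) to each of the first $i$ steps gives
\begin{equation}\label{e:trunc}
s_t(D_i)=s_t(D_0)-it=s_t(E_0)-it \geq s_t(E_i)=\sum E_i.
\end{equation}
Again by Lemma~\ref{l:Omega}(iii), $D_i$ has an element $m$ and another element that is at least $m-1$. Counting the parts of these two elements that lie above $t$, we obtain
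\[
\sum D_i \geq s_t(D_i)+(m-t)+(m-1-t) \geq \sum E_i+2m-2t-1.
\]
This says that $\rho(D_i) \geq \rho(E_i)-\frac12$. Since $\rho(D_i)$ and $\rho(E_i)$ are integers, $\rho(D_i) \geq \rho(E_i)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:main}]
Let $D$ have order $n$, and suppose that an application of MAX to a multigraph with degree sequence $D$ returns $n-q$ vertices. By Lemma~\ref{l:compare}, $\Omega^i(D)$ is nontrivial whenever $0 \leq i<q$, and so $b_k(D) \leq n-q$. By Lemma~\ref{l:sharp}, equality holds for some multigraph and some application.
\end{proof}

\begin{example}
The case $m>t$ in the proof of Lemma~\ref{l:compare} does occur. Let $k=1$, and form a graph by joining each of $u,v$ to each of $x,y,z$ and adding the edge $xy$. Its degree sequence is $D=\{2,3,3,3,3\}$. MAX may delete $u$ and then $v$, giving $E_1=\{1,2,2,3\}$ and $E_2=\{0,1,1\}$, whereas $D_1=\{2,2,2,2\}$ and $D_2=\{1,1,2\}$. So $\Omega$ is about to remove the larger degree, but it has one more edge to spend, and $\rho(D_2)=\rho(E_2)=0$.
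\end{example}

\section{An application to comparing degree sequences}\label{s:application}

The partial order of \cite{FHH} has a second use in that paper: the bounds for pair coverings rely on the monotonicity of $b_k$ with respect to it \cite[Lemma 3.7]{FHH}. Our argument gives this too, with a hypothesis that can be checked directly.

\begin{theorem}\label{t:monotone}
Let $D$ and $E$ be degree sequences of the same order such that $\rho(D) \geq \rho(E)$, $\nu(D) \geq \nu(E)$ and $s_t(D) \geq s_t(E)$ for all $t \geq k$. Then $b_k(D) \leq b_k(E)$.
\end{theorem}

\begin{proof}
Let $n$ be the common order. By Lemma~\ref{l:sharp}, some application of MAX to a multigraph with degree sequence $E$ deletes $q=n-b_k(E)$ vertices. Repeat the proof of Lemma~\ref{l:compare} for this application, with $D_0=D$ and $E_0=E$. The hypotheses supply the case $i=0$ and turn the second equality in \eqref{e:trunc} into $\geq$, and nothing else changes. So $\Omega^i(D)$ is nontrivial for $0 \leq i<q$, and $b_k(D) \leq n-q$.
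\end{proof}

To see that this includes \cite[Lemma 3.7]{FHH}, we may assume that $E$ is nontrivial, since otherwise $b_k(E)$ equals the order. Draw $E$ as a Ferrers diagram with its elements as rows. Then $\nu(E)$ is the height of column $k$, and $s_t(E)$ counts the cells in the first $t$ columns. Each move generating the partial order either adds two cells and raises the maximum by at most $1$, or moves a cell from column $x$ to column $y$, where $x>\max(k,y)$ or $x<y \leq k$. On a nontrivial sequence, neither kind of move lowers $\rho$, $\nu$ or any $s_t$ with $t \geq k$. Hence Theorem~\ref{t:monotone} applies to every degree sequence $D$ obtained from $E$ by such moves.

\end{document}
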